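\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{The iterated clique graphs of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The clique graph $K(G)$ is the intersection graph of the maximal complete
subgraphs of $G$. A graph is divergent if the orders of
$G,K(G),K(K(G)),\ldots$ tend to infinity, and convergent otherwise.

We prove that almost all graphs are divergent, and that almost all of the
exceptions have a vertex adjacent to every other vertex. In particular, the
number of convergent graphs on $n$ labelled vertices is asymptotic to
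$n2^{\binom{n-1}{2}}$. The same formula counts the graphs whose clique
complex is contractible.
\end{abstract}

\maketitle

\section{Introduction}

In 1972, Hedetniemi and Slater began the study of iterated clique graphs
\cite{HS}. A few years later Neumann-Lara found that the iteration can run
away: starting from the octahedron, it produces larger and larger graphs
forever \cite{NL}.

Graphs in this article are finite and simple, and a {\it clique} is a
maximal set of pairwise adjacent vertices. The {\it clique graph} $K(G)$ has
the cliques of $G$ as its vertices, two of them being adjacent when they
intersect. Put $K^0(G)=G$ and $K^{r+1}(G)=K(K^r(G))$. Either this sequence is
eventually periodic up to isomorphism, and $G$ is {\it convergent}, or the
orders $|K^r(G)|$ tend to infinity, and $G$ is {\it divergent}. For example,
call $G$ a {\it cone} if some vertex is adjacent to all the others. That
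vertex lies in every clique, so $K(G)$ is complete and $K^2(G)$ is a single
vertex. Thus cones are convergent.

The {\it octahedron} $O_k$ has vertices $u_1,\ldots,u_k,v_1,\ldots,v_k$, with
all pairs adjacent except the pairs $u_iv_i$. A {\it map} of graphs sends
adjacent vertices to adjacent or equal vertices. We say that $G$
{\it retracts onto} $H$ if there are maps $\sigma:H\to G$ and $\rho:G\to H$
with $\rho\sigma$ the identity. Neumann-Lara's argument gives the following
\cite{NL}.

\begin{theorem}[Neumann-Lara]\label{thm:NL}
If $G$ retracts onto $O_k$, then $K(G)$ retracts onto $O_{2^{k-1}}$. In
particular, $G$ is divergent if $k\ge3$.
\end{theorem}

The behavior of $K$ has since been determined for many special classes.
Clique-Helly graphs \cite{Escalante} and dismantlable graphs \cite{Prisner}
converge, the icosahedron diverges \cite{Pizana}, and there are
classifications for locally cyclic graphs of minimum degree at least six
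\cite{BL,LW} and for graphs of maximum degree at most four \cite{VF}. No
algorithm is known for deciding the behavior of a general graph. To our
knowledge it has also remained open which behavior is the usual one: are
almost all graphs divergent? Groshaus, Guedes and Montero answered the
corresponding question for the biclique operator \cite{GGM}. There a large
complete subgraph already forces divergence. For $K$ no subgraph can do so,
since every graph is an induced subgraph of a cone.

We answer the question for the random graph $G(n,p)$, in which each pair from
$n$ labelled vertices is an edge independently with probability $p$. When
$p=1/2$, all graphs on these vertices are equally likely. A property holds
{\it almost always} if its probability tends to $1$ as $n\to\infty$.

The closest earlier result is due to Kahle \cite{KahleClique}, in his work on
random clique complexes. He showed that if $k$ is fixed, $np^{k-1}\to\infty$
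and $np^k\to0$, then $G(n,p)$ almost always retracts onto $O_k$. The first
condition supplies a copy of $O_k$, and the second makes it unlikely that
$u_1,\ldots,u_k$ have a common neighbor. The two conditions force $p\to0$.
For constant $p$, the first moment shows that induced octahedra are almost
always absent when $np^k$ is bounded, so one has to find exceptional copies
in a range where $u_1,\ldots,u_k$ usually have many common neighbors.

\section{Statement of results}

Throughout, $p\in(0,1)$ is fixed and $q=1-p$. Implied constants may depend on
$p$, and $\log$ is the natural logarithm.

\begin{definition}
An induced copy of $O_k$ in $G$, labelled as above, is {\it special} if
$u_1,\ldots,u_k$ have no common neighbor in $G$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $c=c(p)>0$ such that, with probability
$1-O(p^ne^{-cn})$, either $G(n,p)$ is a cone or it contains a special copy of
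$O_k$ for some
\[
k=\log_{1/p}n-\tfrac34\log_{1/p}\log n+O(1).
\]
\end{theorem}

Special copies matter because of the next lemma. It is due to Larri\'on,
Piza\~na and Villarroel-Flores \cite{LPV} and to Kahle \cite{KahleClique},
who had also retracted neighborhood complexes onto spheres by way of a
maximal clique \cite{KahleNbhd}.

\begin{lemma}\label{lem:special}
A graph containing a special copy of $O_k$ retracts onto $O_k$.
\end{lemma}

The error term in Theorem \ref{thm:main} is exponentially smaller than the
probability of being a cone. So we obtain both the typical behavior and an
asymptotic formula for the number of exceptions.

\begin{corollary}\label{cor:count}
Almost always $G(n,p)$ is divergent. More precisely, for some $c=c(p)>0$,
\[
\Prob[G(n,p)\text{ is convergent}]=\bigl(1+O(e^{-cn})\bigr)\,np^{n-1}.
\]
In particular, there are $(1+o(1))\,n2^{\binom{n-1}{2}}$ convergent graphs on
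$n$ labelled vertices, and almost all of them are cones.
\end{corollary}

The divergence is about as fast as it could be. Let $\log^*x$ be the number
of times that $\log_2$ must be applied to $x$ to reach a number at most $1$.

\begin{corollary}\label{cor:tower}
Almost always $G=G(n,p)$ satisfies, for every $r\ge0$,
\[
r+\log^*n-2\ \le\ \log^*|K^r(G)|\ \le\ r+\log^*n .
\]
\end{corollary}

Most of the work goes into the following statement, which says that the only
affordable way to avoid special copies is to have a vertex with very few
non-neighbors. A vertex does not count as its own non-neighbor.

\begin{theorem}\label{thm:local}
Fix $\delta\in(0,1/2)$, and let $n$ be sufficiently large in terms of $p$ and
$\delta$. Let $k$ be the least integer with $np^k\le(\log n)^{3/4}$. Let
$G=G(n,p)$ have vertex set $Z$, and fix $W\subseteq Z$ with $|W|\ge n/2$.
With probability at least $1-e^{-n\log n}$, one of the following holds.
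\begin{enumerate}
\item Some vertex of $Z$ has fewer than $\delta n$ non-neighbors in $W$.
\item $G$ contains a special copy of $O_k$ whose vertices all lie in $W$.
\end{enumerate}
\end{theorem}

\section{Proofs}

We start with the two known deterministic facts, whose proofs are short.

\begin{proof}[Proof of Theorem \ref{thm:NL}]
Suppose that $\rho:G\to H$ and $\sigma:H\to G$ are maps with $\rho\sigma$ the
identity. For each clique $Q$ of $H$ choose a clique
$\sigma'(Q)\supseteq\sigma(Q)$ of $G$. For each clique $Q$ of $G$ choose a
clique $\rho'(Q)\supseteq\rho(Q)$ of $H$. Both $\sigma'$ and $\rho'$ send
intersecting cliques to intersecting cliques. Also
$\rho'\sigma'(Q)\supseteq Q$, with equality by maximality. So $K(G)$ retracts
onto $K(H)$.

A clique of $O_k$ consists of one vertex from each pair $u_i,v_i$, and it
meets every clique except its complement. Hence $K(O_k)\cong O_{2^{k-1}}$.
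Finally, $2^{k-1}>k$ for $k\ge3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:special}]
Let $\rho$ fix the vertices of the copy. For any other vertex $x$, choose $i$
such that $x$ is not adjacent to $u_i$, and set $\rho(x)=v_i$. The only
preimage of $u_i$ is $u_i$, and no preimage of $v_i$ is adjacent to $u_i$.
Since the pairs $u_iv_i$ are the only non-edges of $O_k$, this makes $\rho$ a
map of graphs.
\end{proof}

Next we prepare for Theorem \ref{thm:local}. The plan is to show that $G$ has
almost its expected number of octahedra, and that a reasonable proportion of
all $k$-sets have no common neighbor. A planting argument then shows that
these two families can hardly avoid each other.

We use two standard inequalities. Chernoff's bound \cite{JLR} says that a
binomial random variable with mean $\mu$ is at most $(1-a)\mu$ with
probability at most $e^{-a^2\mu/2}$, for $0<a<1$. McDiarmid's inequality
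\cite{McD} says that if $Y$ is a function of $m$ independent random
variables, and changing one of them changes $Y$ by at most $D$, then
$\Prob[Y\le\E Y-t]\le e^{-2t^2/(mD^2)}$ for $t>0$.

Until Theorem \ref{thm:local} is proved we keep its notation and assume that
$n$ is large. Put
\[
w=|W|,\qquad L=\log n,\qquad \lambda=np^k.
\]
Then $pL^{3/4}<\lambda\le L^{3/4}$ and $k=\Theta(L)$.

A {\it frame} $T$ is a set of $k$ ordered pairs $(u_i,v_i)$ formed from $2k$
distinct vertices of $W$. Its {\it base} is $\{u_1,\ldots,u_k\}$. It is
{\it present} in a graph if the pairs $u_iv_i$ are non-edges and all other
pairs of its vertices are edges. We are looking for a present frame whose
base has no common neighbor. There are $N=w(w-1)\cdots(w-2k+1)/k!$ frames,
and each is present in $G$ with probability $\pi=p^{2k(k-1)}q^k$. The
expected number of present frames is therefore
\begin{equation}\label{eq:M}
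M=N\pi\ \ge\ \frac{(n/3)^{2k}p^{2k^2}q^k}{k^k}
=\Bigl(\frac{q\lambda^2}{9k}\Bigr)^k .
\end{equation}
Since $\lambda^2/k\to\infty$ and $k=\Theta(L)$, the number $M$ grows faster
than any power of $n$.

Say that two frames {\it overlap} if they have at least two vertices in
common. In particular, a frame overlaps itself.

\begin{lemma}\label{lem:overlap}
Conditioned on a given frame $T$ being present, the expected number of
present frames that overlap $T$ is at most $Mn^{-2+o(1)}$.
\end{lemma}

\begin{proof}
We sum over frames $T'$ that share exactly $j\ge2$ vertices with $T$. Let $S$
be the shared set. We may assume that $T$ and $T'$ prescribe the same edges
inside $S$, since otherwise $T'$ contributes nothing.

Suppose that $j\le3k/2$. The proportion of frames sharing $j$ vertices with
$T$ is at most $\binom{2k}{j}(2k/w)^j\le(8k^2/n)^j$. Each is present with
conditional probability at most $\pi p^{-\binom j2}q^{-j}$. As
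$p^{-k}=n/\lambda\le n$, their contribution is at most
\[
M\Bigl(\frac{8k^2}{q}\,n^{-1+(j-1)/(2k)}\Bigr)^j .
\]
For $j<10$ the expression in parentheses is $n^{-1+o(1)}$, and for every
$j\le3k/2$ it is at most $n^{-1/5}$. In either case the contribution is at
most $Mn^{-2+o(1)}$.

Now suppose that $j>3k/2$, and put $i=2k-j$. There are at most $(2kn)^i$
choices for the vertex set of $T'$. The non-edges of $T'$ inside $S$ are
those of $T$. They leave at most $2i$ vertices of $T'$ to be paired, which
can be done in at most $(2k)^i$ ways. The $k$ pairs can then be ordered in
$2^k$ ways. Each of the $i$ new vertices must be adjacent to a prescribed set
of at least $j-1$ vertices of $S$, and
$p^{j-1}\le p^{3k/2-1}=n^{-3/2+o(1)}$. So the contribution is at most
\[
2^k\bigl(4k^2n\cdot n^{-3/2+o(1)}\bigr)^i\le2^k=n^{O(1)},
\]
which is less than $Mn^{-2}$ by \eqref{eq:M}. There are only $2k=n^{o(1)}$
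values of $j$.
\end{proof}

Put $s=\lfloor n^{6/5}\rfloor$. A sequence of $s$ frames is {\it admissible}
if no two of its terms overlap and each vertex belongs to at most $n^{3/5}$
terms. Call a graph on $Z$ {\it rich} if it has at least
$\bigl((1-2n^{-1/10})M\bigr)^s$ admissible sequences of present frames. To
see that $G$ is very likely to be rich, we use Bollob\'as's method of
replacing a subgraph count by a packing number \cite{Bollobas}.

\begin{lemma}\label{lem:rich}
$G$ is rich with probability at least $1-\exp(-n^{1.3})$.
\end{lemma}

\begin{proof}
Put $D=Mn^{-9/5}$. Let $Y$ be the largest size of a family of present frames
in which each pair of vertices lies in at most $D$ members. One such family
consists of the present frames that overlap at most $D$ present frames. By
Lemma \ref{lem:overlap} and Markov's inequality, a frame conditioned to be
present is left out of this family with probability at most $n^{-1/5+o(1)}$.
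Hence $\E Y\ge(1-\frac12n^{-1/10})M$.

Adding or deleting an edge changes $Y$ by at most $D$, because we can discard
the members that contain both of its ends. McDiarmid's inequality gives
\[
\Prob\bigl[Y<(1-n^{-1/10})M\bigr]
\le\exp\Bigl(-\frac{M^2n^{-1/5}}{n^2D^2}\Bigr)=\exp(-n^{7/5}).
\]

Suppose that $Y\ge(1-n^{-1/10})M$, and choose $s$ frames one at a time from a
family that attains $Y$. At any step, at most
$s\binom{2k}{2}D=Mn^{-3/5+o(1)}$ members overlap an earlier choice. At most
$4ksn^{-3/5}$ vertices have already been used $\frac12n^{3/5}$ times or more,
and each vertex lies in at most $nD$ members. So at most $Mn^{-1/5+o(1)}$
members contain such a vertex. This leaves at least $(1-2n^{-1/10})M$ choices
at each step, and every sequence obtained in this way is admissible.
\end{proof}

We turn to sets with no common neighbor. Put $h=\lceil8\lambda/p\rceil$, and
note that
\begin{equation}\label{eq:h}
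q^h=e^{-O(L^{3/4})}=n^{-o(1)}.
\end{equation}
A set $R\subseteq Z$ with $1\le|R|\le h$ is {\it bad} if fewer than
$(1-L^{-2})q^{|R|}w$ vertices of $W\setminus R$ have no neighbor in $R$. Call
a graph on $Z$ {\it typical} if some set $X$ of at most $\exp(L^{4/5})$
vertices meets every bad set.

\begin{lemma}\label{lem:typical}
$G$ is typical with probability at least $1-e^{-2nL}$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\exp(L^{4/5})/h\rfloor$. The union of a maximal family of
disjoint bad sets meets every bad set. So if $G$ is not typical, it has
$\ell$ disjoint bad sets.

Fix disjoint nonempty sets $R_1,\ldots,R_\ell$ of size at most $h$, and let
$W'$ be $W$ with their union removed. Then $|W'|\ge(1-\frac12L^{-2})w$. Let
$B_i$ count the vertices of $W'$ with no neighbor in $R_i$. The $B_i$ are
independent binomial random variables, and
$\E B_i=q^{|R_i|}|W'|\ge q^hn/4$. If $R_i$ is bad, then
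$B_i\le(1-\frac12L^{-2})\E B_i$. By Chernoff's bound and a union bound, $G$
fails to be typical with probability at most
\[
\Bigl(n^h\exp\Bigl(-\frac{q^hn}{32L^4}\Bigr)\Bigr)^{\ell}
\le\exp\Bigl(-\frac{\ell q^hn}{64L^4}\Bigr).
\]
By \eqref{eq:h} we have $\ell q^h=\exp(L^{4/5}-O(L^{3/4}))$, which exceeds
every fixed power of $L$.
\end{proof}

Call a vertex {\it heavy} if it has fewer than $\delta n$ non-neighbors in
$W$. Two graphs on $Z$ are {\it close} if each vertex lies in at most
$n^{2/3}$ pairs on which they differ. Put $\epsilon=n^{-1/200}$.

\begin{lemma}\label{lem:free}
Suppose that $H$ is typical and has no heavy vertex, and that $H'$ is close
to $H$. Then at least a proportion $\epsilon$ of the $k$-subsets of $W$ have
no common neighbor in $H'$.
\end{lemma}

\begin{proof}
Let $X$ witness that $H$ is typical. Choose $u_1,\ldots,u_k\in W$
independently and uniformly, and let $R$ be the set of common neighbors of
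$u_1,\ldots,u_{k-1}$ in $H'$.

If $x\notin X$, then $\{x\}$ is not bad in $H$. So in $H'$ the vertex $x$ has
at most $(p+2L^{-2})w$ neighbors in $W$. Since $k=O(L)$,
\[
\E|R\setminus X|\le n(p+2L^{-2})^{k-1}\le2\lambda/p .
\]
By Markov's inequality, $|R\setminus X|\le h$ with probability at least
$3/4$.

If $x\in X$, we use that $x$ is not heavy in $H$. In $H'$ it has at most
$(1-\delta/2)w$ neighbors in $W$. So it lies in $R$ with probability at most
$(1-\delta/2)^{k-1}\le n^{-a}$, for a constant $a=a(p,\delta)>0$. Since
$|X|=n^{o(1)}$, the sets $R$ and $X$ are disjoint with probability $1-o(1)$.

Thus, with probability at least $1/2$, the set $R$ avoids $X$ and has at most
$h$ elements. Such a set is not bad in $H$. By \eqref{eq:h}, at least
\[
(1-L^{-2})q^hw-hn^{2/3}\ge q^hw/2
\]
vertices of $W$ then have no neighbor in $R$ in the graph $H'$. If $u_k$ is
one of them, then $u_1,\ldots,u_k$ have no common neighbor in $H'$. The $u_i$
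fail to be distinct with probability at most $k^2/w$. So the proportion we
want is at least $q^h/4-k^2/w=n^{-o(1)}$, which exceeds $\epsilon$.
\end{proof}

Now we compare $G$ with a graph in which octahedra have been planted.
Comparisons with a planted model are a standard tool; see for example
\cite{ACO}. Here the point is that a planted base is a uniformly random
$k$-set, so Lemma \ref{lem:free} applies to it. The planted copies can
interfere with one another, and we deal with this by testing only a small
random selection of them.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\mathcal B$ be the set of graphs on $Z$ that are rich and typical, have
no heavy vertex, and have no special copy of $O_k$ inside $W$. By Lemmas
\ref{lem:rich} and \ref{lem:typical}, it is enough to show that
$\Prob[G\in\mathcal B]\le\exp(-n^{1.1})$.

Choose frames $T_1,\ldots,T_s$ uniformly, independently of each other and of
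$G$. Let $U_i$ be the base of $T_i$. Form $G^*$ from $G$ by going through the
$T_i$ in order, and changing the edges among the vertices of $T_i$ to make
$T_i$ present. Let $\mathcal A$ be the event that $(T_1,\ldots,T_s)$ is
admissible and $G^*\in\mathcal B$. We bound $\Prob[\mathcal A]$ from both
sides.

Fix a graph $H$ and an admissible sequence $\tau$ of frames present in $H$.
No pair of vertices lies in two terms of $\tau$. Given
$(T_1,\ldots,T_s)=\tau$, we have $G^*=H$ exactly when $G$ agrees with $H$ on
all pairs that lie in no term. Therefore
\[
\Prob[(T_1,\ldots,T_s)=\tau,\ G^*=H]
=N^{-s}\,\frac{\Prob[G=H]}{\pi^s}=\frac{\Prob[G=H]}{M^s}.
\]
Sum over $\tau$ and over $H\in\mathcal B$. Every such $H$ is rich, so
\begin{equation}\label{eq:lower}
\Prob[\mathcal A]\ge(1-2n^{-1/10})^s\,\Prob[G\in\mathcal B]
\ge\exp(-4n^{1.1})\,\Prob[G\in\mathcal B].
\end{equation}

For the upper bound, put $t=\lfloor sn^{-1/100}\rfloor$. Let $I$ be a uniform
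$t$-subset of $\{1,\ldots,s\}$, independent of everything so far. Form $G_I$
in the same way as $G^*$, but using only the frames $T_j$ with $j\notin I$.
Call an index $i\in I$ {\it free} if $U_i$ has no common neighbor in $G_I$.
Let $\mathcal E$ be the event that both of the following hold.
\begin{enumerate}
\item[(a)] At least a proportion $\epsilon$ of the $k$-subsets of $W$ have no
common neighbor in $G_I$.
\item[(b)] At most $\epsilon t/2$ indices are free.
\end{enumerate}
Condition on $I$, on $G$, and on the $T_j$ with $j\notin I$. This determines
$G_I$, while the sets $U_i$ with $i\in I$ remain independent uniform
$k$-subsets of $W$. If (a) holds, the number of free indices is binomial with
mean at least $\epsilon t$. Chernoff's bound gives
\begin{equation}\label{eq:E}
\Prob[\mathcal E]\le e^{-\epsilon t/8}.
\end{equation}

We claim that $\Prob[\mathcal E\mid\mathcal A]\ge1/2$. Fix $G$ and
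$T_1,\ldots,T_s$ for which $\mathcal A$ holds, so that only $I$ is random.
The graphs $G_I$ and $G^*$ can differ only on pairs inside the frames $T_i$
with $i\in I$. By admissibility each vertex lies in at most
$2kn^{3/5}\le n^{2/3}$ such pairs, so the two graphs are close. As
$G^*\in\mathcal B$, Lemma \ref{lem:free} shows that (a) holds for every $I$.

Each $T_i$ is present in $G^*$ and is not special there. So we can fix a
common neighbor $x_i$ of $U_i$ in $G^*$. No vertex of an octahedron is
adjacent to its whole base, so $x_i$ is not a vertex of $T_i$. Each of the
$k$ pairs $x_iu$ with $u\in U_i$ lies in at most one frame $T_j$, and then
$j\ne i$. Let $J_i$ be the set of these indices $j$, so that $|J_i|\le k$. If
$I$ avoids $J_i$, then all $k$ pairs are edges of $G_I$. Hence $i$ can be
free only if $i\in I$ and $I$ meets $J_i$, which has probability at most
$k(t/s)^2$. The expected number of free indices is thus at most
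$kt^2/s\le ktn^{-1/100}$. By Markov's inequality, (b) fails with probability
at most $2kn^{-1/100}/\epsilon=2kn^{-1/200}\le1/2$. This proves the claim.

Combining the claim with \eqref{eq:lower} and \eqref{eq:E}, we get
\[
\Prob[G\in\mathcal B]\le2\exp\bigl(4n^{1.1}-\epsilon t/8\bigr).
\]
Since $\epsilon t=(1+o(1))n^{1.185}$, this is at most $\exp(-n^{1.1})$.
\end{proof}

It remains to treat a vertex that has few non-neighbors, but at least one. We
make this vertex and one of its non-neighbors into an opposite pair of the
octahedron, and apply Theorem \ref{thm:local} a second time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $0<\delta<1/2$ put
\[
\eta=\delta\log\frac1\delta+(1-\delta)\log\frac1{1-\delta}
+\delta\log\frac1p .
\]
For any $a\le n$ given pairs of vertices, the probability that at most
$\delta n$ of them are non-edges is at most
\begin{equation}\label{eq:few}
\sum_{i\le\delta n}\binom ni p^{a-\delta n}\le p^ae^{\eta n}.
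\end{equation}
Put $b=\min\{p/9,\ (p/4)\log(1/p)\}$. Fix $\delta\le p/4$ so small that
$\eta\le b/4$.

Let $\mathcal F$ be the event that $G=G(n,p)$ is not a cone and has no
special octahedron of the stated size. Apply Theorem \ref{thm:local} with $W$
the whole vertex set. Outside an event of probability $e^{-n\log n}$, the
event $\mathcal F$ implies that some vertex $x$ has a set $A$ of
non-neighbors with $1\le|A|<\delta n$. By \eqref{eq:few}, this happens for a
given $x$ with probability at most $p^{n-1}e^{\eta n}$.

Fix $x$, and condition on the edges at $x$, with $A$ as above. Let $y$ be the
least element of $A$. Reveal the remaining edges at $y$, let $Z$ be the
neighborhood of $y$, and put $m=|Z|$. Then $m$ is binomial with parameters
$n-2$ and $p$, so $m<pn/2$ has probability at most $e^{-pn/9}\le e^{-bn}$.

Suppose that $m\ge pn/2$, and put $W=Z\setminus A$. Then
$|W|\ge m/2\ge pn/4$. Neither $x$ nor $y$ lies in $Z$, so no pair inside $Z$
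has been revealed, and $G[Z]$ is distributed as $G(m,p)$. By \eqref{eq:few},
the probability that some vertex of $Z$ has fewer than $\delta m$
non-neighbors in $W$ is at most
\[
np^{pn/4-1}e^{\eta n}=O(ne^{-3bn/4}).
\]
Now apply Theorem \ref{thm:local} to $G[Z]$. With conditional probability
$1-O(ne^{-3bn/4})$, there is a copy of $O_k$ inside $W$ that is special in
$G[Z]$, where $k$ is least with $mp^k\le(\log m)^{3/4}$.

The vertices $x$ and $y$ are adjacent to all of $W$ and not to each other. So
adding $u_{k+1}=y$ and $v_{k+1}=x$ gives an induced copy of $O_{k+1}$. A
common neighbor of $u_1,\ldots,u_{k+1}$ would be a common neighbor of
$u_1,\ldots,u_k$ in $Z$, and there is none. The new copy is therefore special
in $G$. It has the stated size because $m=\Theta(n)$.

Summing over $x$, we conclude that
\[
\Prob[\mathcal F]\le e^{-n\log n}
+np^{n-1}e^{\eta n}\cdot O(ne^{-3bn/4})=O(p^ne^{-bn/3}). \qedhere
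\]
\end{proof}

The two corollaries now follow quickly.

\begin{proof}[Proof of Corollary \ref{cor:count}]
A given vertex is adjacent to all others with probability $p^{n-1}$, and two
given vertices both are with probability $p^{2n-3}$. By the Bonferroni
inequalities, $G(n,p)$ is a cone with probability $(1+O(np^n))np^{n-1}$.
Cones are convergent. By Lemma \ref{lem:special} and Theorems \ref{thm:NL}
and \ref{thm:main}, the probability that $G(n,p)$ is convergent without being
a cone is $O(p^ne^{-cn})$. This gives the formula, after decreasing $c$ if
necessary. For the count, take $p=1/2$ and multiply by $2^{\binom n2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
The upper bound holds because $|K(H)|\le2^{|H|}$ for every graph $H$. Almost
always $G$ is not a cone, and it retracts onto $O_k$ with $k$ as in Theorem
\ref{thm:main}. By Theorem \ref{thm:NL} we have $|K^r(G)|\ge2k_r$, where
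$k_0=k$ and $k_{r+1}=2^{k_r-1}$. When $k_r\ge4$ we have
$k_{r+1}/2\ge2^{k_r/2}$. For large $n$ we also have
$k/2\ge\log_2\log_2n$. Hence
$\log^*|K^r(G)|\ge r+\log^*(k/2)\ge r+\log^*n-2$.
\end{proof}

\section{Cones, contractibility, and pursuit}

The proof of Corollary \ref{cor:count} uses only two facts about convergent
graphs. They include all cones, and none of them retracts onto $O_k$ with
$k\ge3$. The same formula therefore holds for every class of graphs with
these two properties.

One example is the class of graphs whose clique complex is contractible. The
clique complex has the complete subgraphs as its faces, so for a cone it is
contractible. A retraction onto $O_k$ induces a retraction of the clique
complex onto a sphere $\mathbb S^{k-1}$, which rules out contractibility. For
the same reason we may replace ``contractible'' by ``acyclic over a given
field.'' In each case there are $(1+o(1))\,n2^{\binom{n-1}{2}}$ such graphs on
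$n$ labelled vertices, and almost all of them are cones.

Another example is the class of dismantlable graphs, which are the graphs on
which a single cop can catch a robber. Bonato, Kemkes and Pra\l at proved that
almost all of these are cones \cite{BKP}. Dismantlable graphs are convergent
\cite{Prisner}, so Corollary \ref{cor:count} contains their theorem. Their
setting offers a dismantling order to work with, whereas no structural
description of the convergent graphs is known.

There is also an algorithmic consequence. One can test whether $G$ is a cone,
and search for a special octahedron of the size in Theorem \ref{thm:main}, in
time $n^{O(\log n)}$. For $p=1/2$ this certifies convergence or divergence for
all but a proportion $O(2^{-n}e^{-cn})$ of the graphs on $n$ vertices.

\section{Varying the edge probability}

Our proofs require $p$ to be constant, and we have not determined the full
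range of $p=p(n)$ for which $G(n,p)$ diverges. It converges at both extremes.
If $p=o(n^{-2/3})$, then almost always there is no subgraph with six vertices
and nine edges. This makes the graph clique-Helly \cite{PrisnerHelly}, and
hence convergent \cite{Escalante}. If $n(1-p)-\log n\to-\infty$, then almost
always the complement has an isolated vertex, and the graph is a cone. In
between, Kahle's retractions \cite{KahleClique} give divergence for
$p=n^{-\alpha}$ whenever $0<\alpha<1/2$ and $1/\alpha$ is not an integer, and
Corollary \ref{cor:count} gives it for constant $p$.

We conjecture that $G(n,p)$ is almost always divergent whenever
$np^2\to\infty$ and $n(1-p)-\log n\to\infty$. The first condition is the one
for $O_3$ to appear as a subgraph. We do not know whether divergence can set
in earlier, somewhere between $p=n^{-2/3}$ and $p=n^{-1/2}$.

\begin{thebibliography}{99}

\bibitem{ACO} D. Achlioptas and A. Coja-Oghlan, Algorithmic barriers from
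phase transitions, {\it Proc. 49th IEEE Symposium on Foundations of Computer
Science} (2008), 793--802.

\bibitem{BL} M. Baumeister and A. M. Limbach, Clique dynamics of locally
cyclic graphs with $\delta\ge6$, arXiv:2103.15190.

\bibitem{Bollobas} B. Bollob\'as, The chromatic number of random graphs,
{\it Combinatorica} 8 (1988), 49--55.

\bibitem{BKP} A. Bonato, G. Kemkes and P. Pra\l at, Almost all cop-win graphs
contain a universal vertex, {\it Discrete Math.} 312 (2012), 1652--1657.

\bibitem{Escalante} F. Escalante, \"Uber iterierte Clique-Graphen,
{\it Abh. Math. Sem. Univ. Hamburg} 39 (1973), 59--68.

\bibitem{GGM} M. Groshaus, A. L. P. Guedes and L. Montero, Almost every graph
is divergent under the biclique operator, arXiv:1408.6063.

\bibitem{HS} S. T. Hedetniemi and P. J. Slater, Line graphs of triangleless
graphs and iterated clique graphs, in {\it Graph Theory and Applications},
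Lecture Notes in Math. 303, Springer, 1972, 139--147.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, {\it Random Graphs},
Wiley, 2000.

\bibitem{KahleNbhd} M. Kahle, The neighborhood complex of a random graph,
{\it J. Combin. Theory Ser. A} 114 (2007), 380--387.

\bibitem{KahleClique} M. Kahle, Topology of random clique complexes,
{\it Discrete Math.} 309 (2009), 1658--1671.

\bibitem{LPV} F. Larri\'on, M. A. Piza\~na and R. Villarroel-Flores,
Contractibility and the clique graph operator, {\it Discrete Math.} 308
(2008), 3461--3469.

\bibitem{LW} A. M. Limbach and M. Winter, Characterising clique convergence
for locally cyclic graphs of minimum degree $\delta\ge6$, arXiv:2305.00503.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in
{\it Surveys in Combinatorics 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{NL} V. Neumann-Lara, On clique-divergent graphs, in
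{\it Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat.
CNRS 260, 1978, 313--315.

\bibitem{Pizana} M. A. Piza\~na, The icosahedron is clique divergent,
{\it Discrete Math.} 262 (2003), 229--239.

\bibitem{Prisner} E. Prisner, Convergence of iterated clique graphs,
{\it Discrete Math.} 103 (1992), 199--207.

\bibitem{PrisnerHelly} E. Prisner, Hereditary clique-Helly graphs,
{\it J. Combin. Math. Combin. Comput.} 14 (1993), 216--220.

\bibitem{VF} R. Villarroel-Flores, On the clique behavior of graphs of low
degree, arXiv:2111.02483.

\end{thebibliography}

\end{document}
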